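\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\title{Localization in the Fock Space of a Quantum Dot:\\
A Proof for All Power--Law Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of excited states of a quantum dot is studied for a two--body
Hamiltonian, without replacing the Fock space by a tree. We prove that a
Slater determinant whose quasiparticle energies satisfy
$\sum_i(\epsilon_i/\Delta)^2\le g^{1-\delta}$ survives, with probability
tending to one, for times longer than any power of $g$. Here $\Delta$ is
the level spacing, $g$ is the conductance, and $\delta>0$ is arbitrary.
Almost all determinants meet this condition up to the energy
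$\Delta g^{2/3-\delta}$, far above the Cayley tree threshold
$\Delta(g/\ln g)^{1/2}$. The matrix elements may be any numbers of order
$\Delta/g$, and for this class of interactions the power of $g$ in the
condition cannot be raised.
\end{abstract}
\maketitle

An excited Slater determinant of an isolated quantum dot is a
superposition of exact many--body levels. It loses its identity at a rate
set by the spread of their energies. This spread depends on the
one--particle level spacing $\Delta$ and on the dimensionless conductance
$g\gg1$, which fixes the interaction matrix element $V\sim\Delta/g$. In
this paper we find a condition under which the spread is provably smaller
than any power of $1/g$.

We first recall the standard estimates. The Golden Rule (GR) assigns the
width $\Delta(\epsilon/g\Delta)^2$ to a quasiparticle of energy
$\epsilon$~\cite{SIA}. Altshuler, Gefen, Kamenev and Levitov
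(AGKL)~\cite{AGKL} observed that this formula needs
$\epsilon>\Delta\sqrt g$, since at lower energies the accessible final
states are too sparse. They recast the decay as an Anderson problem in the
Fock space. Modeling that space by a Cayley tree with independent site
energies, they obtained a delocalization transition at
\be
\epsilon^{**}\simeq\Delta\,(g/\ln g)^{1/2}.
\ee

The tree problem~\cite{ACAT} is now under mathematical
control~\cite{tree}, but the dot is not. Its Fock space has loops, and
exponentially many site energies are sums of a few one--particle levels.
Estimates of the effect of these correlations have varied. First--order
resonances of a typical state appear at the energy
$\Delta g^{2/3}$~\cite{first}. Cancellations between
paths~\cite{Silvestrov} led to the much higher threshold
$\Delta g/\ln g$~\cite{GMP}. Gornyi, Mirlin, Polyakov and
Burin~\cite{GMPB} then argued that interaction--induced level shifts bring
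it back to $\Delta g^{2/3}$, up to logarithms. This is the best current
estimate. It has numerical support but, as stressed in
Ref.~\cite{Herre}, no proof.

Existing theorems treat other systems. They cover spin chains under an
assumption on level statistics~\cite{Imbrie}, the quantum sun
model~\cite{sun}, and a constrained chain whose Fock space is an exact tree
with correlated energies~\cite{Jobst}. Closest in form to our result is
asymptotic localization~\cite{asym}, which bounds relaxation to all orders
in the coupling for short--range lattice models. In a dot all orbitals
interact, and their number grows as a power of the inverse coupling. To
locate the threshold one must therefore control every order without losing
a power of this number.

Our goal is such a proof. It establishes the localized side of the
$g^{2/3}$ prediction for all power--law times, with loops, correlations and
level shifts retained. It also gives a criterion for each individual state,
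and it needs no randomness in the interaction. We make no claim about
infinite times.

\smallskip\noindent
{\it The phase space of a configuration\/} is the quantity that will take
the place of its energy. We set $\Delta=\hbar=1$ and consider
\be\label{H}
\cH=\cH_0+\cH_1=\sum_\alpha\epsilon_\alpha c^+_\alpha c_\alpha
+\sum_{\alpha\beta\gamma\eta}V^{\alpha\beta}_{\gamma\eta}
:\!c^+_\gamma c^+_\eta c_\beta c_\alpha\!:\;.
\ee
Orbitals carry half--integer labels, and the Fermi sea fills $\alpha<0$.
Normal ordering refers to this sea, so the $\epsilon_\alpha$ are
Hartree--Fock levels. Terms with repeated indices are kept. We assume:

(i) $|\alpha|\le N$, where $N\le g^{3/4}$.

(ii) The $\epsilon_\alpha$ are independent. Each is uniform on an interval
of fixed length $\zeta>0$ inside $[\alpha-\ln^2g,\,\alpha+\ln^2g]$.

(iii) $\cH_1$ is Hermitian and does not depend on the $\epsilon_\alpha$,
and $|V^{\alpha\beta}_{\gamma\eta}|\le(\ln g)/g$.

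\noindent
The band (i) can be much wider than all excitation energies considered
below. In (ii), $\zeta$ may be arbitrarily small, and the centers of the
intervals may follow any sufficiently rigid sequence. Gaussian matrix
elements of size $1/g$ satisfy (iii) with probability tending to one.

We label a Slater determinant by the set $x$ of its particles and holes,
and define
\be
P(x)=\sum_{\alpha\in x}|\alpha|,\qquad K(x)=\sum_{\alpha\in x}\alpha^2 .
\ee
Thus $P$ is the nominal excitation energy, and $K$ estimates the density of
states reached by one collision. By the Pauli principle, the $j$th smallest
$|\alpha|$ in $x$ is at least $j/4$. The number $|x|$ of quasiparticles
therefore obeys
\be\label{pauli}
|x|^3\le48K(x).
\ee

{\bf Theorem.} {\it Fix $0<\delta<1$ and $D>0$, and put $c=\delta/40$. Let
$g$ exceed a constant depending only on $\delta,D,\zeta$. If
$K(\sigma)\le g^{1-\delta}$, then with probability at least $1-g^{-c}$}
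\be\label{main}
\bigl|\langle\sigma|e^{-i\cH t}|\sigma\rangle\bigr|\ge1-g^{-c}
\qquad\text{\it for all }|t|\le g^D .
\ee

In spectral terms, one interval of width $4g^{-D}$ carries all but
$4g^{-c}$ of the weight of $\sigma$. This follows by averaging the square
of (\ref{main}) over time and using $(\sin z)/z\le1/2$ for $|z|\ge2$.

For a single quasiparticle the condition reads
$\epsilon\le g^{(1-\delta)/2}$. For typical states it reaches much further.
At fixed particle number, the determinants of nominal energy $E<N$ above
the ground state correspond to the partitions of $E$. For all but a
vanishing fraction of these, the largest part and the number of parts are
at most $\sqrt E\ln E$~\cite{EL}. Then $K=O(E^{3/2}\ln E)$. Hence
{\it Eq.~(\ref{main}) holds for all but a vanishing fraction of the
determinants with energy}
\be\label{23}
E\le\Delta\,g^{2/3-\delta}.
\ee

The proof has two parts. We first solve a hopping problem with only one
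random number per orbital, and then reduce (\ref{H}) to it. We write
$a\lesssim b$ for $a\le{\rm const}\cdot b$, and $a\prec b$ if a fixed power
of $\ln g$ is also allowed. Constants may depend on any parameter called
fixed, but not on $g$, $\sigma$ or $V$. Throughout, $g$ is large, and $\E$
is the average over the levels.

\smallskip\noindent
{\it Hopping between sites with correlated energies:\/}
Let $\X$ be a family of sets of orbitals, called sites, which includes
$\emptyset$. Each site has at most $\rho$ orbitals, with $\rho$ fixed, and
$|\X|$ is at most a fixed power of $g$. On these sites take
\be\label{hop}
H=\sum_\alpha h_\alpha n_\alpha+W(h),\qquad U_t=e^{-iHt}.
\ee
Here $n_\alpha$ equals 1 on sites containing $\alpha$ and 0 elsewhere. The
$h_\alpha$ are independent and uniform on intervals of length $\zeta$. The
matrix $W$ is Hermitian and real analytic in $h$. We require, for all $h$
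and all vectors $\xi$ with $|\xi_\alpha|\le1$,
\be\label{v}
|W(x,y)|+|\xi\cdot\nabla_hW(x,y)|\le v(x,y),\qquad \sum_yv(x,y)\le\nu .
\ee
The kernel $v$ is symmetric and nonrandom. It vanishes if $x$ and $y$
differ in more than $d$ orbitals, with $d$ fixed. Finally, $\nu$ is a fixed
negative power of $g$, however small the exponent.

{\bf Lemma.} {\it For all fixed $D$ and $k\ge1$,}
\be\label{lemma}
\E\sum_{|y|=k}\min\Bigl\{1,\;\nu^{-1/2}\sup_{|t|\le g^D}
|U_t(y,\emptyset)|\Bigr\}\prec\nu^{\lceil k/d\rceil/2}.
\ee

The idea is that evolution up to time $T$ probes the levels only to
accuracy $1/T$. Their finer digits are still random and can be used at the
next time scale. In this way the same few variables supply new randomness
at every scale. Resonant clusters are borrowed from multiscale
analysis~\cite{FS}, and averaging over a monotone shift of levels from
Wegner~\cite{Wegner}.

Put $L=\lceil\nu^{-1/4}\rceil$ and $T_n=L^n/\zeta$. Cut the range of each
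$h_\alpha$ into $L^n$ equal parts. Then $h$ lies in a cube of side $1/T_n$,
which we call its $n$--cell. For $x\ne y$ define the symmetric weight
\be
w_n(x,y)=\min\bigl\{1,\;L^2\sup|U_t(x,y)|\bigr\},
\ee
where the supremum runs over $|t|\le T_n$ and over the whole $n$--cell.

A {\it chain} from $A\in\X$ is a sequence of links $(x_j,y_j)$ between
sites such that
\be
x_j\subset A_{j-1},\qquad y_j\not\subset A_{j-1},\qquad
A_0=A,\quad A_j=A_{j-1}\cup y_j .
\ee
Each link starts among orbitals already met and brings in a new one. Let
$Z_n(A,k)$ be the sum of $\prod_jw_n(x_j,y_j)$ over the chains that bring
in exactly $k$ new orbitals. We prove by induction on $n$ that, for all
fixed $n$ and $k\ge1$,
\be\label{Z}
\max_{A\in\X}\E Z_n(A,k)\prec\nu^{\lceil k/d\rceil/2}.
\ee
The Lemma follows by choosing a fixed $n$ with $T_n\ge g^D$ and keeping
only the one--link chains from $\emptyset$.

{\it 1. The first scale.} The Dyson series gives
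$|U_t(x,y)|\le(e^{T_0v})(x,y)$ for $|t|\le T_0$. A link that brings in
$k_j$ orbitals needs at least $\lceil k_j/d\rceil$ hops. The sum of its
weight over $y_j$ is thus
$\lesssim L^2\nu^{\lceil k_j/d\rceil}\lesssim\nu^{\lceil k_j/d\rceil/2}$.
There are at most $2^{\rho+k}$ choices of $x_j$. Multiplying these bounds
gives (\ref{Z}) for $n=0$.

{\it 2. Clusters.} Assume (\ref{Z}) at scale $n$ for all $k$, and fix the
value of $k$ needed at scale $n+1$. Call a link {\it strong} if $w_n=1$,
and call the connected components of strong links {\it clusters}. An
isolated site is also a cluster. We call an $n$--cell regular if
\be\label{reg}
\sum_{k'=k_0}^{k_0+\rho-1}Z_n(x,k')<1\qquad\text{for all }x\in\X .
\ee
By Markov's inequality, the irregular cells have probability
$\prec|\X|\nu^{k_0/2d}$. Also $Z_{n+1}(A,k)\le k|\X|^{2k}$ always. We fix
$k_0$ so large that irregular cells contribute less than $\nu^k$ to
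$\E Z_{n+1}(A,k)$.

In a regular cell each cluster involves fewer than $\rho+k_0$ orbitals, and
so has boundedly many sites. Otherwise we could explore it from one of its
sites $x$, record the strong links that bring in new orbitals, and stop once
$k_0$ or more have appeared. The resulting chain has weight 1, contrary to
(\ref{reg}). Moreover,
\be\label{row}
\sum_{y\ne x}w_n(x,y)\le2^{\rho+k_0}+1 .
\ee
Indeed, if this failed, then $\sum_{y\not\subset B}w_n(x,y)\ge1$ for every
$B\supset x$ with $|B\setminus x|<k_0$. The chains whose links all start at
$x$, stopped by the same rule, would have total weight at least 1.

{\it 3. Eigenphases of a cluster.} Fix a regular cell and write $T=T_n$.
For $|t|\le T$, split $U_t$ into its blocks within clusters and the
remainder $U_t^{\rm out}$. The blocks have norm at most 1. By (\ref{row}),
\be\label{out}
|U^{\rm out}_t(x,y)|\le L^{-2}w_n(x,y),\qquad
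\|U^{\rm out}_t\|\lesssim L^{-2}.
\ee
Each block $(U_t)_C$ is therefore unitary up to $O(L^{-4})$. Let
$G_C=(U_T)_C$, and let $\hat G_C=G_C(G_C^+G_C)^{-1/2}$ be its unitary part.

Now move the levels along $h+s\xi/T$, inside the cell, with
$|\xi_\alpha|\le1$. Duhamel's formula gives $dU_T/ds=-iU_TJ$, where $J$ is
the average of $U_t^+(\xi\cdot\nabla_hH)U_t$ over $0\le t\le T$, and
$\|J\|\le\rho+1$. By (\ref{out}), $dG_C/ds=-iG_CJ_C+O(L^{-2})$, so that
$d(G_C^+G_C)/ds=O(L^{-2})$. Since $\|\xi\cdot\nabla_hW\|\le\nu$, we obtain
\be\label{speed}
i\hat G_C^+\frac{d\hat G_C}{ds}=\frac1T\int_0^T(U_t)_C^+
\Bigl(\sum_\alpha\xi_\alpha n_\alpha\Bigr)(U_t)_C\,dt+O(L^{-2}).
\ee
For two clusters define the resonance factor
\be
F_{CC'}(h)=\bigl[\,{\rm dist}({\rm spec}\,\hat G_C,{\rm spec}\,\hat G_{C'})
+1/L\,\bigr]^{-1}.
\ee
It has three properties.

(a) It changes by at most a constant factor within an $(n+1)$--cell.

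(b) The same holds if the levels of orbitals occurring in neither cluster
are varied over the entire $n$--cell.

(c) Let $I$ be a set of boundedly many orbitals that meets every site of
$C'$ and no site of $C$. Then the average of $F_{CC'}$ over the levels in
$I$, within the $n$--cell and with the other levels fixed, is
$\lesssim\ln L$.

In cases (a) and (b), Eq.~(\ref{speed}) shows that both unitary matrices,
and hence their spectra, move by $O(1/L)$. For (c), let $\xi$ be the
indicator of $I$. The spectrum of $\hat G_C$ then moves by $O(L^{-2})$. For
$C'$, the right side of (\ref{speed}) lies between $1/2$ and $\rho+1$. So
all eigenphases of $\hat G_{C'}$, labeled analytically in $s$, rotate with
speeds in this range. Each line in the direction $\xi$ meets the cell in an
$s$--interval of length at most 1, on which
$\int F_{CC'}\,ds\lesssim\ln L$. Integrating over these lines gives (c).

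{\it 4. One link.} Let $x\in C$ and $y\in C'\ne C$. For $0\le t\le LT$
write $U_t=U_\tau(U_T)^l$, with $l<L$ and $0\le\tau\le T$. Negative times
just exchange $x$ and $y$. Expand this product in the factors
$U^{\rm out}$.

A {\it route} with $m$ jumps is a sequence of $m$ links, each joining two
different clusters. The first starts in $C$, each later one starts in the
cluster where the previous one ended, and the last ends in $C'$. Let
$\Sigma_m$ be the sum of $\prod w_n$ over such routes. By (\ref{out}), the
terms with $m$ factors $U^{\rm out}$ contribute at most
$L^mL^{-2m}\Sigma_m$ to $|U_t(y,x)|$. Their norm is also at most
$({\rm const}/L)^m$, so the expansion can be cut off at a fixed order $m_0$
with any prescribed power--law error.

For $m=1$ we need a better bound. A jump inside $U_\tau$ contributes at
most $L^{-2}\Sigma_1$. The other positions of the jump give the sum
\be
\sum_{i=0}^{l-1}G_{C'}^{\,l-1-i}\,\Gamma\,G_C^{\,i},\qquad
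\|\Gamma\|\le L^{-2}\Sigma_1,
\ee
where $\Gamma$ is the block of $U_T$ from $C$ to $C'$. Replacing $G$ by
$\hat G$ costs $O(L^{-2})\|\Gamma\|$. In the eigenbases of $\hat G_C$ and
$\hat G_{C'}$, each entry of $\Gamma$ is then multiplied by a geometric
sum. Its modulus is at most $\min(L,2/|z-z'|)\lesssim F_{CC'}$, where $z$
and $z'$ are the eigenvalues.

We multiply by $L^2$, note that $F_{CC'}\ge1/3$, and take the supremum over
the $(n+1)$--cell using (a). For a suitable fixed $m_0$,
\be\label{link}
w_{n+1}(x,y)\lesssim F_{CC'}(h)\,\Sigma_1+\sum_{m=2}^{m_0}\Sigma_m
+\nu^k|\X|^{-2k}.
\ee
Chains in which the last term dominates for some link contribute
$O(\nu^k)$ to $Z_{n+1}$. We may therefore drop that term.

{\it 5. A chain of links.} Take a chain counted in $Z_{n+1}(A,k)$. We
treat its links in order, keeping a set $B$ of orbitals which initially
equals $A$. To {\it traverse} a link that starts inside $B$ means to add the
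orbitals of its endpoint to $B$. We {\it record} the link if this enlarges
$B$. A cluster with one site inside $B$ can be traversed completely along
its strong links, in an order fixed in advance.

When we reach $(x_j,y_j)$, we have $x_j\subset A_{j-1}\subset B$. First
traverse the cluster $C_j$ of $x_j$. Let $C_j'$ be the cluster of $y_j$.
There are two cases.

If some site of $C'_j$ lies inside $B$, use $w_{n+1}\le1$ and traverse
$C_j'$. All links recorded in doing so have weight 1.

Otherwise $C_j'\ne C_j$, and we use (\ref{link}). For each route in the
sum, traverse its jumps and clusters in order, and bound the weights of
unrecorded jumps by 1. If the route has one jump, it also carries the factor
$F_{C_jC'_j}$. In that case let $I_j$ be the set of orbitals of $C'_j$ that
were outside $B$ just before the jump. It meets every site of $C'_j$, since
none of them lay inside $B$. It meets no site of $C_j$ or of any cluster
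traversed earlier.

Each resulting term is at most a constant times the weight of the recorded
links, times a product of at most $k$ factors $F$. Everything except these
factors is determined by the $n$--cell. Average over the levels in the last
set $I_j$. By (b), the earlier factors change only by a constant factor, and
by (c), the last one yields $\ln L$. Proceeding backwards, we find that the
product has average $\lesssim(\ln L)^k$ over the cell.

The recorded links form a chain from $A$ at scale $n$. It brings in $k'$
orbitals, where $k\le k'\le k_1=k(m_0+1)(\rho+k_0)$. The original chain and
the routes consist of boundedly many subsets of the final set $B$. Hence
each recorded chain arises from a bounded number of terms, and
\be
\E Z_{n+1}(A,k)\lesssim(\ln L)^k\sum_{k'=k}^{k_1}\E Z_n(A,k')+\nu^k .
\ee
This proves (\ref{Z}) and the Lemma. Multiplying the time by a power of $g$
has cost only logarithms.

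\smallskip\noindent
{\it Removing the virtual transitions:\/}
The Hamiltonian (\ref{H}) violates (\ref{v}), because it has too many
matrix elements far from the energy shell. We remove them by a
Schrieffer--Wolff rotation~\cite{SW} of high but fixed order.

Let $b_\alpha=c_\alpha$ for $\alpha>0$ and $b_\alpha=c^+_\alpha$ for
$\alpha<0$. Up to a constant, $\cH_0=\sum e_\alpha b^+_\alpha b_\alpha$,
with $e_\alpha={\rm sgn}(\alpha)\epsilon_\alpha$. Constants only change the
phase in (\ref{main}) and are discarded. Consider even polynomials
$O=\sum O_{XY}b^+_Xb_Y$ of fixed degree, where $X$ and $Y$ are the sets of
created and annihilated quasiparticles. Write $|X|+|Y|=2r+2$ and put
\be
\kappa=\delta/8,\qquad u_0=g^{(1-\delta)/2},\qquad \mu=g^{\kappa-1},\qquad
\lambda_0=g^{2\kappa-1/2},\qquad\lambda_r=\mu^r\ \ (r\ge1).
\ee
These parameters satisfy
\be\label{par}
(\mu N)^2\le\lambda_0\le1,\qquad\lambda_0u_0\le1,\qquad\mu u_0^2\le1 .
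\ee
We use the norm $|O|_*=\max|O_{XY}|/\lambda_r$, in which
$|\cH_1|_*\prec g^{-\kappa}$.

Call a monomial {\it far} if its mismatch $\Omega=|P(X)-P(Y)|$ exceeds
$\Lambda=\ln^3g$, and {\it near} otherwise. Let $\cD O$ be the far part of
$O$, with each coefficient divided by $\sum_Xe_\alpha-\sum_Ye_\alpha$. By
(ii), this denominator has modulus at least $\Omega/2$. We have
$[\cH_0,\cD O]=O^{\rm far}$. Three estimates are needed.

The first is
\be\label{comm}
\bigl|[\cD O,O']\bigr|_*\prec|O|_*\,|O'|_* .
\ee
By Wick's theorem, a term of the commutator contracts $\ell\ge1$ pairs of
operators between monomials of orders $r$ and $r'$. The result has order
$r''=r+r'+1-\ell$. Its uncontracted operators can be divided between the two
monomials in boundedly many ways. One contracted index, summed against
$1/\Omega$, gives a logarithm, and the others give $O(N^{\ell-1})$. It
remains to check that
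$\lambda_r\lambda_{r'}N^{\ell-1}\le\lambda_{r''}$. For $r''\ge1$ this
follows from $\mu N\le1$. For $r''=0$, either a factor $\lambda_0$ is
already present, or the left side equals $(\mu N)^{r+r'}\le\lambda_0$.

The second concerns operator norms. Let $\Pi_\rho$ project on the
configurations with $|x\sd\sigma|\le\rho$, where $\sd$ is the symmetric
difference. For every fixed $\rho$,
\be\label{norm}
\|(\cD O)\Pi_\rho\|+\|O^{\rm near}\Pi_\rho\|\prec|O|_*,\qquad
\|O\,\Pi_\rho\|\prec N|O|_* .
\ee
It suffices to show that the symmetric kernel $\mathcal K(y,x)$, built from
all monomials of degree at most $d'$ with coefficients
$\lambda_r/(1+\Omega)$, has norm $\prec1$ on any ball of fixed radius about
$\sigma$. By the Schur test, this follows from
\be\label{schur}
\sum_y\mathcal K(y,x)f(y)/f(x)\prec1,\qquad
f(x)=\prod_{\alpha\in x\sd\sigma}|\alpha|^{-1/2}.
\ee
Sort the monomials by their largest $|\alpha|$. In the first group it is at
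most $u=4d'u_0$. In the others it lies in $(u/2,u]$, with $u$ doubled each
time. All orbitals of $\sigma$ have $|\alpha|\le u_0$.

An orbital that enters $x\sd\sigma$ contributes
$\sum_{|\alpha|\le u}|\alpha|^{-1/2}\lesssim\sqrt u$ to (\ref{schur}). One
that leaves it has boundedly many choices and also contributes
$\lesssim\sqrt u$. An orbital of $X\cap Y$ uses two operators and has
$\lesssim u$ choices. The total is $\lesssim\lambda_ru^{r+1}$, which by
(\ref{par}) is bounded for the first group.

In the other groups we gain a factor $u/\ln u$. Suppose that $X$ contains
an orbital with $|\alpha|>u/4d'$, which cannot belong to $\sigma$. If it is
also in $Y$, it lies in $x\setminus\sigma$ and has boundedly many choices.
If not, its sum against $1/(1+\Omega)$ gives $u^{-1/2}\ln u$ in place of
$\sqrt u$. If $X$ has no such orbital, then $P(X)\le u/4$ and $P(Y)>u/2$, so
$\Omega\ge u/4$. Each of these $O(\ln g)$ groups thus contributes
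$\prec\lambda_ru^r\lesssim(\mu N)^r\le1$. This proves (\ref{schur}).

The third estimate is where the phase space enters. If
$K(x)\lesssim u_0^2$, then
\be\label{count}
\sum_{(X,Y)\ {\rm near},\ Y\subset x}\lambda_r\prec1
\ee
for any fixed bound on the degree. If $X$ or $Y$ is empty, all labels are
at most $\Lambda$ in modulus, and there are $\prec1$ terms. Otherwise let
$\alpha$ be an element of $Y$ of largest modulus. The rest of $Y$ has at
most $|x|^{|Y|-1}$ choices. The near condition leaves
$\prec|\alpha|^{|X|-1}$ choices of $X$. So the number of terms of order $r$
is $\prec\sum_{\alpha\in x}(|\alpha|+|x|)^{2r}$. For $r=0$ this sum is
$|x|\lesssim u_0$. For $r\ge1$ it is at most
$[2K(x)+2|x|^3]^r\lesssim u_0^{2r}$, by (\ref{pauli}). Now (\ref{count})
follows from (\ref{par}).

We construct $S=S_1+\dots+S_m$, with $S_j$ of order $j$ in $\cH_1$. The
term of order $j$ in $e^S\cH e^{-S}$ has the form $[S_j,\cH_0]+O_j$. Here
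$O_1=\cH_1$. For $j>1$, $O_j$ is a combination of nested commutators of
earlier $S_i$ with $\cH_1$ or with an earlier $O_i^{\rm far}$. The
anti--Hermitian choice $S_j=\cD O_j$ leaves only $O_j^{\rm near}$. By
(\ref{comm}) and induction, $O_j$ has degree at most $2j+2$, and
$|O_j|_*\prec g^{-\kappa j}$. Its derivative along any $\xi$ with
$|\xi_\alpha|\le1$ obeys the same bound, since differentiating a far
denominator only multiplies a term by $O(1/\Lambda)$.

Taylor's formula now gives
\be
e^S\cH e^{-S}=\cH_0+W+R,\qquad W=\sum_{j\le m}O_j^{\rm near},
\ee
\be
R=R_1+\int_0^1\frac{(1-s)^m}{m!}\,e^{sS}R_2e^{-sS}\,ds .
\ee
Here $R_1$ and $R_2$ are polynomials of fixed degree, with
$|R_{1,2}|_*\prec g^{-\kappa(m+1)}$. By (\ref{norm}),
$\|S^l\Pi_\rho\|\prec g^{-\kappa l}$ for each fixed $l$. Expand
$e^{-sS}\Pi_\rho$ to a fixed order, high enough that the Taylor remainder
outweighs the full norm of $R_2$, which is at most a fixed power of $g$.
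Applying (\ref{norm}) to the other terms, we get
$\|R\,\Pi_\rho\|\prec Ng^{-\kappa(m+1)}$. We fix $m$ with
$\kappa m\ge D+2$. Then, for every fixed $\rho$,
\be\label{R}
\|R\,\Pi_\rho\|\prec g^{-D-1}.
\ee

\smallskip\noindent
{\it Survival of a Slater determinant:\/}
Put $d=2m+2$ and $\nu=g^{-\kappa/2}$, and fix $\rho$ so that
$\nu^{(\rho-d)/2d}\le g^{-D-3}$. Let $Q(x)=P(x)-P(\sigma)$. Restrict
$\cH_0+W$ to the configurations with
\be\label{region}
|x\sd\sigma|\le\rho,\qquad|Q(x)|\le u_0 .
\ee
We label them by the sites $x\sd\sigma$ and subtract the unperturbed energy
of $\sigma$. The restriction $H$ then has the form (\ref{hop}), with
$h_\alpha=-e_\alpha$ for $\alpha\in\sigma$ and $h_\alpha=e_\alpha$
otherwise. In the region (\ref{region}) we have
$P(x\setminus\sigma)\le(\rho+1)u_0$, so $K(x)\lesssim u_0^2$. By
(\ref{count}), the nonrandom bounds on $W$ and its derivatives have row sums
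$\prec g^{-\kappa}$. Hence (\ref{v}) holds.

Let $\psi(t)=e^{-iHt}|\sigma\rangle$. We apply Markov's inequality to
(\ref{lemma}), summed first over $1\le k\le\rho$ and then over $k>\rho-d$.
Outside an event of probability $\prec\nu^{1/2}$, for all $|t|\le g^D$,
\be\label{psi}
\sum_{x\ne\sigma}|\psi_x(t)|\le\nu^{1/2},\qquad
\sum_{|x\sd\sigma|>\rho-d}|\psi_x(t)|\le g^{-D-1}.
\ee

The other boundary of (\ref{region}) is protected by energy conservation.
The matrix $Q-H$ has row sums $\prec1$ and changes $Q$ by at most $\Lambda$.
With $\bar Q=1+|Q|$, it follows that $\|\bar Q^j(Q-H)\bar Q^{-j}\|\prec1$
for fixed $j$. Therefore
$\|\bar Q^{j+1}\phi\|\prec\|\bar Q^jH\phi\|+\|\bar Q^j\phi\|$ for any
$\phi$, and by iteration
\be
\|\bar Q^j\psi(t)\|\prec\sum_{l\le j}\|H^l\psi(t)\|
=\sum_{l\le j}\bigl\|H^l|\sigma\rangle\bigr\|\prec1 .
\ee
For large fixed $j$, this shows that the part of $\psi(t)$ with
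$|Q|>u_0-\Lambda$ has norm below $g^{-D-1}$.

Only these two boundary layers are coupled by $W$ to the outside of
(\ref{region}), and $\|W\Pi_\rho\|\prec1$. Together with (\ref{R}), this
means that $\psi(t)$ solves the Schr\"odinger equation for $e^S\cH e^{-S}$
with an error of norm $\prec g^{-D-1}$. For $|t|\le g^D$ it therefore
differs from the exact solution by $\prec1/g$. Undoing the rotation changes
the survival amplitude by at most $2\|S|\sigma\rangle\|\prec g^{-\kappa}$.
Since $\nu^{1/2}=g^{-\delta/32}$, the first bound in (\ref{psi}) gives
(\ref{main}). The Theorem is proved.

\smallskip\noindent
{\it The power of $g$ cannot be raised:\/}
A textbook model of decay shows this. Center the intervals in (ii) at
$\alpha$, and take $\sigma=\{\alpha\}$ with $\sqrt g\ll\alpha\le N$. Choose
\be\label{star}
\cH_1=g^{-1}\sum b^+_\beta b^+_\gamma b^+_\eta b_\alpha+{\rm h.c.},
\ee
summed over $\gamma>\beta>0>\eta$ with $\beta+\gamma+|\eta|=\alpha$. The
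state $\sigma$ and these $\sim\alpha^2$ triples span an invariant subspace.

Let $\mathcal N(E)$ count the triples with energy within $1/g$ of $E$. For
$|E-\alpha|\le\zeta$, its mean is of order $\alpha^2/g$. Two triples share at
most one orbital, so its variance is $\lesssim\alpha^2/g+\alpha^3/g^2$. By
Chebyshev's inequality, the energies in this range at which $\mathcal N$ is
below half its mean form a set of mean length
$\lesssim g/\alpha^2+1/\alpha$. This set does not depend on
$\epsilon_\alpha$.

In the invariant subspace, $\epsilon_\alpha$ is a rank--one perturbation.
The spectral measure $p$ of $\sigma$, averaged over $\epsilon_\alpha$,
therefore has density at most $1/\zeta$~\cite{Simon}. Also, $p$ has variance
$\lesssim\alpha^2/g^2$, which bounds its weight at $|E-\alpha|>\zeta$.
Finally, the imaginary part of the self--energy gives
$|\langle\sigma|(E+i/g-\cH)^{-1}|\sigma\rangle|\le g/[1+\mathcal N(E)/2]$.
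Combining these facts,
\be
\E\int_0^\infty\frac{dt}{g}\,e^{-t/g}
\bigl|\langle\sigma|e^{-i\cH t}|\sigma\rangle\bigr|^2
\le\E\int\frac{p(dE)}{1+\mathcal N(E)/2}
\lesssim\frac g{\alpha^2}+\frac1\alpha+\frac{\alpha^2}{g^2}\to0 .
\ee
Thus a state with $K\gg g$ can decay completely within a time of order $g$.

\smallskip
We can now describe the regimes at power--law resolution. Below
$\Delta g^{1/2-\delta}$ each determinant is stable with high probability,
since $K\le P^2$. This confirms the localized regime of AGKL without the
tree approximation. Between $\Delta g^{1/2+\delta}$ and
$\Delta g^{2/3-\delta}$, energy alone does not decide the outcome. A single
hot quasiparticle has $K\gg g$. Its decay is predicted by the GR for a random
interaction, and was just proved for (\ref{star}). Yet almost all
determinants of the same energy remain sharp lines. Above $\Delta g^{2/3}$ no
state satisfies our condition, because (\ref{pauli}) gives
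$P\le(|x|K)^{1/2}\lesssim K^{2/3}$. That typical states do delocalize there
is the prediction of Ref.~\cite{GMPB}, which we have not proved.

The Lemma also applies directly to the $n$--orbital fermionic dot and the
$n$--spin dot of Refs.~\cite{GMPB,Herre}. Take independent levels or fields,
uniform on an interval of width $\mathcal W$, and couplings bounded by
$\ln n$. After division by $\mathcal W$, condition (\ref{v}) holds, with $n$
in place of $g$, for $\mathcal W=n^{4+\delta}$ (fermions) and
$\mathcal W=n^{2+\delta}$ (spins). Taking $\X$ to be a ball about the initial
state and using (\ref{psi}), we find that any given basis state survives for
all power--law times, with probability tending to one. These are the powers
of $n$ in the conjectured critical disorders.

Several questions remain. The proof does not resolve logarithmic factors in
the threshold, and it leaves out virtual transitions to orbitals between
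$\Delta g^{3/4}$ and the Thouless energy. Above all, it does not show that
the line widths vanish exactly. At any power--law time only boundedly many
orbitals take part in a resonance, so the argument says nothing about rare
resonant sets whose size grows with $g$, such as those behind
avalanches~\cite{aval}. It does show that any delocalization of typical
states in the range (\ref{23}) must be slower than every power of $g$.

\end{document}
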